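\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Free Pro-$p$ Extensions of Number Fields]{Free Pro-$p$ Extensions of Number Fields with Many Complex Places}
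\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest rank of a free pro-$p$ extension of a number field need not grow with the number of complex places. For any number of complex places there are fields where this rank is at most $2$, and for $p=2$ there are fields with no nonabelian free pro-$2$ extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a number field with $r_2=r_2(K)$ complex places, let $p$ be a prime, and let $\rho_p(K)$ denote the largest rank of a free pro-$p$ group occurring as a Galois group over $K$. The cyclotomic $\Z_p$-extension shows that $\rho_p(K)\ge 1$, and Leopoldt's conjecture implies that $\rho_p(K)\le r_2+1$. The upper bound is attained for $p$-rational fields (\cite{MN}).

The problem of determining $\rho_p(K)$ was studied by Yamagishi \cite{Y}, who found fields with $\rho_p(K)<r_2+1$. In his examples the Galois group of the maximal pro-$p$ extension unramified outside $p$ is a free product of local Galois groups and a free group, as in \cite{W}, and such a decomposition still gives $\rho_p(K)\ge (r_2+1)/2$. In \cite{H}, \cite{LN} and \cite{Mc} the inequality $\rho_p(K)<r_2+1$ is related to capitulation and to Greenberg's generalized conjecture. The Galois group just mentioned always has at least $r_2+1$ more generators than relations, so one may ask whether $\rho_p(K)$ must at least tend to infinity with $r_2$. As far as we know, this has not been decided for any $p$.

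We prove, unconditionally, that the answer is no for every $p$. For $p=2$ and any integers $\rho\ge1$ and $r\ge 2\rho-2$, there are infinitely many fields with $r_2=r$ and $\rho_2=\rho$ (Corollary \ref{cor:two}). For odd $p$ and any $r\ge 2$, there are infinitely many fields with $r_2=r$ and $\rho_p\le 2$ (Theorem \ref{thm:odd}).

\section{Free Pro-$p$ Extensions and Cup Products}

We begin with the properties of free extensions that our examples will contradict. The absolute Galois group of a field $K$ is denoted $G_K$, and all homomorphisms and cochains are continuous. We use \cite{NSW} for standard facts about Galois cohomology.

\begin{defn}
A \defi{free pro-$p$ extension of rank $d$} of $K$ is a Galois extension of $K$ whose Galois group is a free pro-$p$ group on $d$ generators.
\end{defn}

\begin{prop}\label{prop:free}
Let $M/K$ be a free pro-$p$ extension of a number field, with group $F$.
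\begin{enumerate}
\item[(a)] $M/K$ is unramified at the finite primes not dividing $p$.
\item[(b)] For $a,b\in\Hom(F,\FF_p)$ there is a function $h:F\to\FF_p$ with
\[
h(gg')=h(g)+h(g')+a(g)b(g').
\]
\item[(c)] If $\lambda_1,\lambda_2\in\Hom(F,\Q_p)$ are $\Z_p$-valued on $G_{K_v}$, then their reductions modulo $p$ have cup product zero in $H^2(K_v,\FF_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Closed subgroups of $F$ are free, so every decomposition group $Z$ is free and $H^2(Z,\FF_p)=0$. This gives (c). At a prime not dividing $p$ the group $Z$ is also solvable, hence is trivial or $\Z_p$, and a $\Z_p$-extension of a local field of residue characteristic different from $p$ is unramified. This gives (a). Finally, (b) says that $a\cup b=0$ in $H^2(F,\FF_p)=0$.
\end{proof}

By class field theory, $\lambda\in\Hom(G_K,\Q_p)$ is a character of the id\`ele class group. Its restriction to the units of $K\otimes\Q_p$ has the form $u\mapsto \Tr(\hat\lambda\log u)$ for a unique $\hat\lambda\in K\otimes\Q_p$. The map $\lambda\mapsto\hat\lambda$ is linear, commutes with automorphisms of $K$, and is injective because the class group is finite. Moreover
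\begin{equation}\label{eq:units}
\Tr(\hat\lambda\log u)=0\quad\text{for all } u\in\OO_K^\times .
\end{equation}
For a finite extension $E/\Q_p$ and $\lambda\in\Hom(G_E,\Q_p)$ we define $\hat\lambda\in E$ in the same way. In this case $\lambda\mapsto\hat\lambda$ is surjective, and its kernel is the line of unramified characters.

\section{Free Pro-$2$ Extensions}

In this section we construct quadratic extensions $K/k$ in which the new $\Z_2$-extensions do not raise $\rho_2$. As in the work of R\'edei and Reichardt \cite{RR} on $4$-ranks, the argument depends on the matrix of residue symbols among the ramified primes. Residue symbols $[\xi/\fq]$ and Hilbert symbols $(\xi,\xi')_v$ are written additively, with values in $\FF_2$, and $H^1(k,\FF_2)$ is identified with $k^\times/k^{\times2}$.

\subsection{Fields Ramified Only at $2$}

Let $\Omega$ be the maximal pro-$2$ extension of $\Q$ unramified outside $\{2,\infty\}$. By a theorem of Mark\v{s}a\u{\i}tis \cite{Ma}, $\Gal(\Omega/\Q)$ is the free pro-$2$ product of $\Z_2$ and the group of order $2$ generated by a complex conjugation.

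\begin{lem}\label{lem:base}
Let $k$ be a number field contained in $\Omega$.
\begin{enumerate}
\item[(a)] The field $k$ has a unique prime $\fp$ above $2$ and has odd narrow class number. In particular, $k$ has units of all signatures.
\item[(b)] $\Hom(G_k,\Z_2)$ has rank $r_2(k)+1$, and $\Gal(\Omega/k)$ has a free quotient of this rank.
\end{enumerate}
\end{lem}

\begin{proof}
The Frattini quotient of $\Gal(\Omega/\Q)$ is $\Gal(\Q(\zeta_8)/\Q)$, so $2$ is totally ramified in $\Omega$. Every $2$-extension of $k$ unramified outside $\{2,\infty\}$ lies in $\Omega$, and (a) follows.

By the Kurosh theorem for open subgroups (\cite[Chapter IV, \S2]{NSW}), $\Gal(\Omega/k)$ is the free pro-$2$ product of $r_1(k)$ groups of order $2$ and a free group of rank $[k:\Q]+1-r_1(k)-r_2(k)=r_2(k)+1$. This gives (b).
\end{proof}

For the rest of this section fix such a field $k$ and a unit $u_0$ of $k$. Let $U\subset k^\times/k^{\times2}$ be the finite group of classes with even valuation at every odd prime. Let $N\subset U$ be the image of $\Hom(G_k,\Z_2)$ under reduction modulo $2$, so that $\dim N=r_2(k)+1$.

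\subsection{Residue Matrices}

Let $\tau_1,\dots,\tau_t$ be a list in which all elements of $(\OO_k/8)^\times$ occur equally often. For $u\in U$ define $\bar u\in\FF_2^t$ by $\bar u_i=(u,\tau_i)_\fp$. If $u\ne1$ then $k(\sqrt u)/k$ is ramified at $\fp$ by Lemma \ref{lem:base}, so $(u,\cdot)_\fp$ is a nontrivial character of $(\OO_k/8)^\times$. Hence
\begin{equation}\label{eq:half}
\text{if $u\neq 1$, exactly $t/2$ coordinates of $\bar u$ are equal to $1$.}
\end{equation}

Suppose $\fq_i=(\pi_i)$, $1\le i\le t$, are distinct prime ideals with $\pi_i$ totally positive and $\pi_i\equiv\tau_i \pmod 8$. The product formula gives $[u/\fq_i]=\bar u_i$ for $u\in U$. It also shows that the symbols $a_{ij}=[\pi_j/\fq_i]$ satisfy
\begin{equation}\label{eq:recip}
a_{ij}+a_{ji}=(\tau_i,\tau_j)_\fp\qquad (i\ne j).
\end{equation}

\begin{defn}
A $t\times t$ matrix $A=(a_{ij})$ over $\FF_2$ is \defi{admissible} if it has zero diagonal and satisfies \eqref{eq:recip}.
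\end{defn}

Over $\Q$, reciprocity is the only constraint on the mutual splitting of the ramified primes in a multiquadratic field (\cite{DDK}, \cite{DK}), and the inductive choice of primes used there applies to $k$. Given $\pi_1,\dots,\pi_{j-1}$, every ray class modulo $8\fq_1\cdots\fq_{j-1}\infty$ contains infinitely many primes. So there are infinitely many prime ideals $(\pi_j)$ with $\pi_j$ totally positive, $\pi_j\equiv\tau_j\pmod 8$, and $[\pi_j/\fq_i]$ prescribed for all $i<j$. The remaining entries are then determined by \eqref{eq:recip}, and we obtain the following.

\begin{lem}\label{lem:realize}
Every admissible matrix is the matrix of symbols $[\pi_j/\fq_i]$ for infinitely many sets of primes $\fq_1,\dots,\fq_t$ as above.
\end{lem}

For an admissible $A$ define $L:\FF_2^t\to\FF_2^t$ by
\[
(Lx)_i=\sum_j a_{ij}(x_i+x_j).
\]
Products of vectors are taken coordinatewise, and $\mathbf 1=(1,\dots,1)$.

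\begin{defn}\label{def:generic}
An admissible matrix is \defi{generic} if neither of the following occurs.
\begin{enumerate}
\item There are $x\ne0,\mathbf 1$ and $u,u',\eta\in U$, with $\eta\ne1$, such that
\[
Lx=\bar u+x\bar u_0,\qquad x\bar\eta=\bar u'.
\]
\item There are $x,y$ with $\mathbf 1,x,y$ linearly independent, and $u,u',u'',\eta,\eta'\in U$, such that
\begin{gather*}
Lx=\bar u+x\bar u_0,\qquad Ly=\bar u'+y\bar u_0,\\
L(xy)=\bar u''+xy\bar u_0+x\bar\eta'+y\bar\eta .
\end{gather*}
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:generic}
Generic matrices exist for all sufficiently large $t$.
\end{prop}

\begin{proof}
Choose the $a_{ij}$ with $i<j$ independently and uniformly at random. For disjoint nonempty sets $P,Q$ of indices, consider the sums
\begin{equation}\label{eq:sums}
\sum_{j\in Q}a_{ij}\quad(i\in P),\qquad \sum_{i\in P}a_{ji}\quad(j\in Q).
\end{equation}
Up to constants, these are the row and column sums of a uniformly random $|P|\times|Q|$ matrix. They therefore take prescribed values with probability at most $2^{1-|P|-|Q|}$.

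In (1), the second equation and \eqref{eq:half} leave at most $2^{t/2}$ choices of $x$ for each $u',\eta$. The first equation prescribes \eqref{eq:sums} for the two level sets of $x$. So (1) has probability at most $|U|^3\,2^{t/2}\,2^{1-t}$.

In (2), the map $i\mapsto(x_i,y_i)$ has $c=3$ or $c=4$ nonempty level sets. Their characteristic functions lie in the span of $\mathbf 1,x,y,xy$, and $L\mathbf 1=0$. So the three equations prescribe \eqref{eq:sums} for every pair of level sets. Different pairs involve disjoint sets of entries, so the equations hold with probability at most $2^{\binom c2-(c-1)t}$. Summing over all choices, (2) has probability at most
\[
|U|^5\left(4\cdot3^t\,2^{3-2t}+4^t\,2^{6-3t}\right).
\]
Both bounds tend to $0$ as $t\to\infty$.
\end{proof}

\subsection{Characters of the Quadratic Extension}

Fix primes realizing a generic matrix, and put
\[
D=u_0\pi_1\cdots\pi_t,\qquad K=k(\sqrt D).
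\]
Let $\chi:G_k\to\FF_2$ be the character with kernel $G_K$. Let $U_T\subset k^\times/k^{\times2}$ be the group of classes with even valuation at all odd primes other than the $\fq_i$. Each $\xi\in U_T$ is uniquely of the form $u\prod\pi_j^{x_j}$ with $u\in U$, and we call $x\in\FF_2^t$ the \defi{exponent vector} of $\xi$.

The element $\xi D^{x_i}$ has even valuation at $\fq_i$, so we may define $R(\xi)\in\FF_2^t$ by $R(\xi)_i=[\xi D^{x_i}/\fq_i]$. Then $R$ is a homomorphism, $R(D)=0$, and
\begin{equation}\label{eq:R}
R(\xi)=\bar u+x\bar u_0+Lx .
\end{equation}
If $\xi,\xi'\in U_T$ have exponent vectors $x,y$, then taking $D$ as uniformizer gives
\begin{equation}\label{eq:hilbert}
(\xi,\xi')_{\fq_i}=x_iR(\xi')_i+y_iR(\xi)_i+x_iy_i(D,D)_{\fq_i}.
\end{equation}

\begin{lem}\label{lem:reduction}
The reduction modulo $2$ of any $\lambda\in\Hom(G_K,\Z_2)$ has the form $\res(\alpha\eta)$, where $\eta\in N$, $\alpha\in U_T$ and $R(\alpha)=0$.
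\end{lem}

\begin{proof}
Let $\eta_0\in N$ be the reduction of $\cores\lambda$. Since $\res\chi=0$, the projection formula gives $\eta_0\cup\chi=0$. Localizing at the $\fq_i$ gives $\bar\eta_0=0$, so $\eta_0=1$ by \eqref{eq:half}. Hence $\cores\lambda=2\mu$ with $\mu\in\Hom(G_k,\Z_2)$. Let $\eta$ be the reduction of $\mu$ and put $\lambda'=\lambda-\res\mu$, so that $\cores\lambda'=0$.

The sequence
\[
H^1(k,\FF_2)\xrightarrow{\ \res\ }H^1(K,\FF_2)\xrightarrow{\ \cores\ }H^1(k,\FF_2)
\]
is exact, so the reduction of $\lambda'$ is $\res\alpha$ for some $\alpha$. Since $\lambda'$ is unramified at odd primes, $\alpha\in U_T$.

The nontrivial automorphism $\sigma$ of $K/k$ sends $\lambda'$ to $-\lambda'$. The restriction of $\lambda'$ to the absolute Galois group of $k_{\fq_i}(\sqrt D)$ is unramified, so it is also fixed by $\sigma$, and is therefore zero. Thus $\alpha$ is a square in $k_{\fq_i}(\sqrt D)$, which says that $R(\alpha)_i=0$.
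\end{proof}

\begin{lem}\label{lem:descent}
Suppose $a_0,b_0\in U_T$ have exponent vectors $x,y$, and that $\res a_0$ and $\res b_0$ factor through the same free pro-$2$ extension of $K$. Then $a_0\cup b_0=\chi\cup c$ for some $c\in U_T$ with exponent vector $xy$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:free} there is $h:G_K\to\FF_2$ with $h(ss')=h(s)+h(s')+a_0(s)b_0(s')$, such that $a_0,b_0,h$ all vanish on the inertia groups of $G_K$ at odd primes. Fix $g_0\in G_k\setminus G_K$ and extend $h$ to $G_k$ by
\[
h(sg_0)=h(s)+a_0(s)b_0(g_0)\qquad(s\in G_K).
\]
The cocycle
\[
e(g,g')=h(g)+h(g')+h(gg')+a_0(g)b_0(g')
\]
represents $a_0\cup b_0$, and substitution shows that $e(s,g)=0$ for $s\in G_K$ and $g\in G_k$. The cocycle identity then gives $e(sg,g')=e(g,g')$, so that
\[
e(g,g')=\chi(g)c(g'),\qquad\text{where } c(g')=e(g_0,g').
\]
The cocycle identity for $(g_0,g',g'')$ now reads $c(g'g'')=c(g')+c(g'')$. So $c$ is a character and $a_0\cup b_0=\chi\cup c$.

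For $s\in G_K$ and $s'=g_0sg_0^{-1}$ we have
\[
c(s)=h(s)+h(s')+a_0(s')b_0(g_0)+a_0(g_0)b_0(s).
\]
This vanishes if $s$ lies in an inertia group at an odd prime, so $c\in U_T$. If $g\notin G_K$ lies in an inertia group at $\fq_i$, then $h(g^2)=0$, and $c(g)=e(g,g)=a_0(g)b_0(g)=x_iy_i$.
\end{proof}

\begin{thm}\label{thm:two}
Let $k\subset\Omega$ be a number field and let $\Sigma$ be any set of real places of $k$. There are infinitely many quadratic extensions $K/k$ whose ramified real places are exactly those in $\Sigma$ and for which $\rho_2(K)=r_2(k)+1$.
\end{thm}

\begin{proof}
Take $u_0$ negative exactly at the places in $\Sigma$. Lemma \ref{lem:realize} and Proposition \ref{prop:generic} provide infinitely many fields $K=k(\sqrt D)$ as above. Since $K\cap\Omega=k$, Lemma \ref{lem:base} gives $\rho_2(K)\ge r_2(k)+1$.

Suppose $K$ has a free pro-$2$ extension with group $F$ of rank greater than $r_2(k)+1=\dim N$. Then $\Hom(F,\FF_2)$ contains linearly independent elements $a,b$ with $a\notin\res N$. By Lemma \ref{lem:reduction} write
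\[
a=\res(\alpha\eta),\qquad b=\res(\beta\eta'),\qquad R(\alpha)=R(\beta)=0,
\]
with $\eta,\eta'\in N$, and let $x,y$ be the exponent vectors of $\alpha,\beta$. By \eqref{eq:R} and \eqref{eq:half}, the only elements of $\ker R$ with exponent vector $0$ or $\mathbf 1$ are $1$ and $D$. Hence $x\ne0,\mathbf 1$.

If $y$ lies in the span of $\mathbf 1$ and $x$, we may arrange that $y=0$ by replacing $b$ by $a+b$ and $\beta$ by $\beta D$ as necessary. In that case $\beta=1$, and so $\eta'\ne1$.

Apply Lemma \ref{lem:descent} to $\alpha\eta$ and $\beta\eta'$. By \eqref{eq:hilbert}, the equalities $(\alpha\eta,\beta\eta')_{\fq_i}=(D,c)_{\fq_i}$ become
\[
R(c)=x\bar\eta'+y\bar\eta ,
\]
where $c$ has exponent vector $xy$. Now expand this equation and $R(\alpha)=R(\beta)=0$ using \eqref{eq:R}. If $y=0$ we obtain (1) of Definition \ref{def:generic}, and if $\mathbf 1,x,y$ are independent we obtain (2). Either is a contradiction.
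\end{proof}

\begin{cor}\label{cor:two}
For all integers $\rho\ge1$ and $r\ge2\rho-2$ there are infinitely many number fields $K$ with $r_2(K)=r$ and $\rho_2(K)=\rho$.
\end{cor}

\begin{proof}
Let $k_0$ be a layer of degree greater than $r$ in the cyclotomic $\Z_2$-extension of $\Q$. If $\rho=1$ let $k=k_0$. Otherwise let $k=k_0(\sqrt u)$, where $u$ is a unit that is negative at exactly $\rho-1$ real places. Then $k\subset\Omega$, $r_2(k)=\rho-1$ and $r_1(k)\ge r-2(\rho-1)$. Apply Theorem \ref{thm:two} with $|\Sigma|=r-2(\rho-1)$.
\end{proof}

\begin{remark}
Taking $k=k_0$, and for $\Sigma$ the set of all its real places, gives CM fields of arbitrarily large degree with no nonabelian free pro-$2$ extension.
\end{remark}

\section{Free Pro-$p$ Extensions for Odd $p$}

In this section $p$ is an odd prime, and we prove the following.

\begin{thm}\label{thm:odd}
For every $r\ge2$ there are infinitely many number fields $K$ with $r_2(K)=r$ that satisfy Leopoldt's conjecture at $p$ and have $\rho_p(K)\le2$.
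\end{thm}

As in \cite{Y}, the obstruction will come from the local Galois groups at $p$. Our field $K$ will be a quadratic extension of a totally real field with many primes above $p$. Its units will be explicit enough to locate the $\Z_p$-extensions of $K$ approximately, and we arrange that every plane of anti-invariant characters is obstructed at some prime.

We write $|\cdot|$ for the $p$-adic absolute value, $\|h\|$ for the largest absolute value of a coefficient of a polynomial $h$, and $\mathcal P_r$ for the space of polynomials in $\Q_p[X]$ of degree less than $r$.

\subsection{A Local Obstruction}

Let $E_1=\Q_p(\zeta_p)$, let $w\in\Z_p$ be a $(p-1)^{\text{st}}$ root of unity that is not a square, and let $E=E_1(\sqrt w)$ be the unramified quadratic extension. A superscript minus denotes the $(-1)$-eigenspace for $\Gal(E/E_1)$. On the disc
\[
\mathbb D=w(1+p^2\OO_{E_1})
\]
fix the branch $s(X)=w^{-1/2}(X/w)^{-1/2}$ of $X^{-1/2}$. It takes values in $E^-$.

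Put $H^-=\Hom(G_E,\Z_p)^-$. Unramified characters are invariant, so $\lambda\mapsto\hat\lambda$ identifies $H^-$ with a lattice in $E^-$, of rank $p-1$. The spaces $H^1(E,\FF_p)$ and $H^1(E_1,\FF_p)$ have dimensions $2p$ and $p+1$, so $H^-/p=H^1(E,\FF_p)^-$. Since $\zeta_p\in E_1$, the group $\Gal(E/E_1)$ acts trivially on $H^2(E,\FF_p)$. By local duality the cup product is therefore nondegenerate on $H^-/p$.

\begin{defn}
A two-dimensional $\Q_p$-subspace of $E^-$ is an \defi{obstructed plane} if it contains two elements of $H^-$ whose reductions modulo $p$ have nonzero cup product.
\end{defn}

The obstructed planes form a nonempty open subset of the Grassmannian of planes in $E^-$. We may therefore fix one of the form $\omega(\Q_p+\Q_px)$, where $\omega\in E^-$ and $x\in\OO_{E_1}$ generates $E_1$ over $\Q_p$.

\begin{lem}\label{lem:design}
There are $\kappa>0$ and pairwise nonconjugate generators $\xi_1,\dots,\xi_g$ of $E_1$, lying in $\mathbb D$, with the following property. For each plane $W\subset\mathcal P_r$ there is an index $v$ such that every linear map $e:W\to E^-$ satisfying
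\[
|e(h)-\omega h(\xi_v)|\le\kappa\|h\|\qquad(h\in W)
\]
has an obstructed plane as its image.
\end{lem}

\begin{proof}
Given $W$, choose $\xi_0\in\mathbb D\cap\Q_p$ at which the Wronskian of $W$ is nonzero. Then $W$ has a basis with $h_0\equiv1$ and $h_1\equiv X-\xi_0$ modulo $(X-\xi_0)^2$. For $\xi=\xi_0+p^mx$ we have $h_0(\xi)\to1$ and $p^{-m}h_1(\xi)\to x$ as $m\to\infty$. So for large $m$ the map $h\mapsto\omega h(\xi)$ sends $W$ onto an obstructed plane.

This persists under small changes of $W$, of $\xi$ and of the map. The Grassmannian of planes in $\mathcal P_r$ is compact, so finitely many points $\xi$ and a single $\kappa$ suffice. Moving the points slightly makes them pairwise nonconjugate.
\end{proof}

By the Chinese remainder theorem there is a polynomial $G\in\Q_p[X]$, of degree $d$ say, with
\begin{equation}\label{eq:G}
G(0)=0,\qquad G(\xi_v)=0,\qquad G'(\xi_v)=s(\xi_v)/\omega\qquad(1\le v\le g).
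\end{equation}
Here $s(\xi_v)/\omega\in E_1^\times$, since it is a quotient of two nonzero elements of $E^-$.

\subsection{Fields with Explicit Units}

We use polynomials of the form $\prod(X-c_i)-1$. Their units were exploited by Ankeny, Brauer and Chowla \cite{ABC}, and explicit units were used to verify Leopoldt's conjecture in families by Buchmann and Sands \cite{BS}.

Let $\delta=\delta_0^2$, where $\delta_0$ is a large power of $p$, and let $\varepsilon=\delta^{d+1}$. The symbol $O(\delta)$ denotes a quantity of absolute value at most $C|\delta|$, where $C$ depends only on the choices made before $\delta$. For a power series this refers to every coefficient.

Solving a Vandermonde system gives $b_1,\dots,b_d\in\Q_p$, each of size $O(\delta^{-d})$, for which $\sum_m b_m\log(1-\delta m^2X)$ agrees with $G$ through degree $d$. For $j>d$ its coefficient of $X^j$ has absolute value at most $Cj|\delta|^{j-d}$, so
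\begin{equation}\label{eq:approxG}
\sum_{m=1}^d b_m\log(1-\delta m^2X)=G(X)+O(\delta).
\end{equation}
For large $\delta_0$ we have $\varepsilon b_m\in\Z_p$. Choose positive integers $n_m\equiv\varepsilon b_m\pmod{\varepsilon\delta}$, and then an integer
\[
n=(p-1)p^\nu\quad\text{with}\quad \varepsilon\delta\mid n,\quad n>2r+\sum_m n_m .
\]
Choose distinct positive integers $a_1,\dots,a_{n-r}$ such that, modulo $\varepsilon\delta$, a block of $n_m$ of them is congruent to $\delta_0m$ for each $m$, and the rest are congruent to $0$. Put $c_i=a_i^2$ for $i\le n-r$, and let $c_{n-r+1},\dots,c_n$ be distinct negative multiples of $\varepsilon\delta$. Define
\[
f(X)=\prod_{i=1}^n(X-c_i)-1,\qquad K=\Q(\theta),\qquad K_1=\Q(\theta^2),
\]
where $f(\theta^2)=0$.

\begin{lem}\label{lem:field}
The field $K_1$ is totally real of degree $n$, the extension $K/K_1$ is quadratic, and $r_2(K)=r$. The elements $\theta^2-c_i$ $(i\le n)$ and $\theta\pm a_i$ $(i\le n-r)$ are units.
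\end{lem}

\begin{proof}
We use Schur's classical argument for irreducibility. A nonconstant monic factor of $f(X^2)$ in $\Z[X]$ takes the values $\pm1$ at the $2(n-r)$ points $\pm a_i$. These points are congruent modulo $p$, so the values are all equal and the factor has degree at least $2(n-r)>n$. Hence $f(X^2)$ is irreducible.

The $c_i$ are distinct nonzero multiples of $\delta\ge9$, so $f$ changes sign on each interval $(c_i-1,c_i+1)$. Thus $f$ has $n$ real roots, of which exactly $r$ are negative. The last assertion follows from $\prod(\theta^2-c_i)=1$.
\end{proof}

The element $y=\theta^{-2}$ generates $K_1$ and is a root of the polynomial
\[
\Phi(X)=X^n-P(X),\qquad P(X)=\prod_{i=1}^n(1-c_iX).
\]
This polynomial has degree $n$, and $\Phi\equiv X^n-1\pmod\delta$.

\begin{lem}\label{lem:places}
If $\delta_0$ is large enough, then for each $v$ the polynomial $\Phi$ has a root $y_v=\xi_v+O(\delta)$ in $\mathbb D$, and
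\[
\Phi'(y_v)=-\varepsilon\big(G'(\xi_v)+O(\delta)\big).
\]
The embedding $\theta\mapsto s(y_v)$ defines a prime of $K$ at which the completion of $K/K_1$ is $E/E_1$.
\end{lem}

\begin{proof}
By \eqref{eq:approxG} and the congruences on the $c_i$ and $n_m$, we have $\varepsilon^{-1}\log P=G+O(\delta)$. Since $\varepsilon\delta\mid n$, the analytic function
\[
J(X)=\varepsilon^{-1}\big(\log P(X)-n\log X\big)
\]
on $\mathbb D$ also equals $G+O(\delta)$. As $\xi_v$ is a simple zero of $G$, Hensel's lemma gives a zero $y_v=\xi_v+O(\delta)$ of $J$ in $\mathbb D$, with $J'(y_v)=G'(\xi_v)+O(\delta)$.

Because $w^n=1$, on $\mathbb D$ we have $X^n=\exp(n\log X)=1+O(\delta)$ and $\Phi=X^n(1-\exp(\varepsilon J))$. Hence $\Phi(y_v)=0$ and $\Phi'(y_v)=-\varepsilon y_v^nJ'(y_v)$. Finally, $y_v$ generates $E_1$ because it is close to $\xi_v$, and it is not a square in $E_1$.
\end{proof}

\subsection{The $\Z_p$-Extensions of $K$}

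Decompose $\Hom(G_K,\Q_p)=V^+\oplus V^-$ under $\Gal(K/K_1)$, so that $V^+\simeq\Hom(G_{K_1},\Q_p)$. For $\lambda\in V^-$ we may write uniquely
\[
\hat\lambda=\theta\,h_\lambda(y)/\Phi'(y),\qquad h_\lambda\in\Q_p[X],\quad \deg h_\lambda<n.
\]

\begin{prop}\label{prop:characters}
If $\delta_0$ is large enough, then
\begin{enumerate}
\item[(a)] $\dim V^+=1$, and
\item[(b)] for $\lambda\in V^-$ with $\|h_\lambda\|=1$, the coefficients of $h_\lambda$ in degrees at least $r$ are $O(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu=h(y)/\Phi'(y)\in K_1\otimes\Q_p$, where $h=\sum_{i<n}h_iX^i$ and $\|h\|=1$, and put $N_j=\Tr(\mu y^j)$. Partial fractions give $h(X)/\Phi(X)=\sum_{j\ge0}N_jX^{-j-1}$. Since $\Phi\equiv X^n-1 \pmod\delta$, it follows that
\begin{equation}\label{eq:moments}
N_j\in\Z_p,\qquad N_j\equiv h_{n-1-j}\pmod\delta,
\end{equation}
where the subscript of $h$ is read modulo $n$.

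We use two further facts. The first is Strassman's theorem: if a nonzero series $\sum A_jc^j$ with $A_j\delta^j\to0$ has $m$ distinct zeros in $\delta\Z_p$, then $\max_j|A_j\delta^j|$ is attained at some $j\ge m$. The second is that
\begin{equation}\label{eq:denominator}
|m+l|^{-1}\le 2p\,|l|_\infty\qquad\text{for } m\in\{n,2n\},\ l\in\Z,\ l\ne0,\ m+l>0 ,
\end{equation}
where $|l|_\infty$ is the ordinary absolute value. Indeed, if $p^\nu\nmid l$ then $|m+l|=|l|$, and otherwise $m+l\le2p\,|l|_\infty$.

(a) Suppose $\mu=\hat\lambda$ for some $\lambda\in\Hom(G_{K_1},\Q_p)$, and that $N_n=0$. Applying \eqref{eq:units} to the units $\theta^2-c_i=\theta^2(1-c_iy)$ shows that the series
\[
\Tr(\mu\log\theta^2)-\sum_{j\ge1}\frac{N_j}{j}\,c^j
\]
vanishes at $c_1,\dots,c_n$. It is nonzero by \eqref{eq:moments}. Since $N_n=0$, \eqref{eq:denominator} shows that its coefficients satisfy $A_j\delta^j=O(\delta^{n+1})$ for $j\ge n$. By Strassman's theorem this holds for all $j$. So $N_1,\dots,N_n$ are all $O(\delta)$, which for large $\delta_0$ contradicts \eqref{eq:moments} and $\|h\|=1$.

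The linear functional $N_n$ is therefore injective on $\Hom(G_{K_1},\Q_p)$. This space is nonzero because of the cyclotomic $\Z_p$-extension, so it has dimension $1$.

(b) Take $h=h_\lambda$. For $i\le n-r$ we have
\[
\log\frac{\theta-a_i}{\theta+a_i}=-2\sum_{j\ge0}\frac{(a_i/\theta)^{2j+1}}{2j+1}.
\]
So \eqref{eq:units}, with $\hat\lambda=\theta\mu$, shows that the nonzero series
\[
\sum_{j\ge0}\frac{N_j}{2j+1}\,c^j
\]
vanishes at $c_1,\dots,c_{n-r}$. Apply \eqref{eq:denominator} with $m=2n$ and the odd number $l=2j+1-2n$. The coefficients then satisfy $A_j\delta^j=O(\delta^{n-r})$ for $j\ge n-r$, and so for all $j$ by Strassman's theorem. Hence $N_j=O(\delta)$ for $j<n-r$, and (b) follows from \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
For $\lambda\in V^-$ let $h_\lambda^\flat\in\mathcal P_r$ be the part of $h_\lambda$ of degree less than $r$. By Proposition \ref{prop:characters}, $\|h_\lambda^\flat\|=\|h_\lambda\|$ when $\delta_0$ is large. So $\lambda\mapsto h_\lambda^\flat$ is an injective linear map $V^-\to\mathcal P_r$. Thus $\dim\Hom(G_K,\Q_p)\le r+1$, which is Leopoldt's conjecture for $K$.

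Let $\hat\lambda_v\in E^-$ be the component of $\hat\lambda$ at the prime given by Lemma \ref{lem:places}. If $\|h_\lambda\|=1$, then that lemma, Proposition \ref{prop:characters}(b) and \eqref{eq:G} give
\begin{equation}\label{eq:final}
-\varepsilon\hat\lambda_v=-\varepsilon\,\frac{s(y_v)h_\lambda(y_v)}{\Phi'(y_v)}=\omega\,h_\lambda^\flat(\xi_v)+O(\delta).
\end{equation}
Take $\delta_0$ so large that the error term has absolute value at most $\kappa$.

Suppose $K$ has a free pro-$p$ extension with group $F$ of rank at least $3$. Since $\dim V^+=1$, there is a plane $W\subset\Hom(F,\Q_p)\cap V^-$. Apply Lemma \ref{lem:design} to the plane $\{h_\lambda^\flat:\lambda\in W\}$. By \eqref{eq:final}, there is an index $v$ for which $\{\hat\lambda_v:\lambda\in W\}$ is an obstructed plane.

The restriction of $\lambda\in W$ to $G_E$ at this prime is anti-invariant under $\Gal(E/E_1)$, so it is the element of $H^-\otimes\Q_p$ corresponding to $\hat\lambda_v$. Hence two characters in $W$ are $\Z_p$-valued on $G_E$ and have nonzero cup product modulo $p$. This contradicts Proposition \ref{prop:free}(c), so $\rho_p(K)\le2$.

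Since $n$ may be taken arbitrarily large, there are infinitely many such fields.
\end{proof}

\begin{remark}
Local cup products cannot lower the bound in Theorem \ref{thm:odd} to $1$. If $E$ contains $\zeta_p$, the first layer of its cyclotomic $\Z_p$-extension is obtained by adjoining a $p^{\text{th}}$ root of a root of unity. Every $\Z_p$-valued character of $E^\times$ kills the roots of unity, so its cup product with the cyclotomic character vanishes modulo $p$.
\end{remark}

\section{Conclusion}

For no prime $p$ does $\rho_p(K)$ admit a lower bound tending to infinity with $r_2(K)$. For $p=2$ the trivial bound $\rho_2(K)\ge1$ is attained for every value of $r_2$, and so is every value up to $r_2/2+1$. For odd $p$, the least value of $\rho_p$ among fields with a given number of complex places is $1$ or $2$. We have not determined which it is, nor which values of $\rho_2$ strictly between $r_2/2+1$ and $r_2+1$ occur.

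\end{document}
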